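\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\One}{\mathbf{1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spin}{\mathcal{S}}
\newcommand{\windnum}{\mathcal{W}}

\title{A Short Proof of Metastability in the Periodic XY Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ring of $N$ XY rotors has a winding number, which the Langevin dynamics
can change only by turning two neighbors against each other. Cosco and
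Shapira showed that at low temperature this takes a time $e^{K(1+o(1))}/N$,
where $K$ is the energy barrier divided by the temperature. We give a short
proof of both halves of their theorem. It needs no local limit theorem, no
discretization of time, no exceptional set of configurations and no spectral
theory, and its bounds hold at every temperature. The same estimates
determine exactly for which parameters the formula is true, correcting the
original hypotheses in two places.
\end{abstract}

\maketitle

\section{Introduction}

The vortices of the planar XY model \cite{KT,FS} are the standard example of
topology governing the behavior of a spin system. The simplest setting in
which to ask how long a topological feature survives thermal noise is a ring
of $N$ rotors, where neighbors at an angle $\eta$ contribute $-J\cos\eta$ to
the energy. As we go around the ring the rotors make a whole number of turns,
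called the \emph{winding number}.

This number stays constant until two neighbors become antipodal. Such a pair
costs an energy $2J$, and it may appear on any of the $N$ bonds. At inverse
temperature $\beta$, the winding number should therefore survive for a time
of about
\[
e^{K-\log N},\qquad K=2\beta J .
\]
Cosco and Shapira \cite{CS} proved this for $N\to\infty$, up to an error
$o(K)$ in the exponent. Caputo, Ott and Shapira \cite{COS} later estimated
the relaxation time of the same chain; their theorem captures the energy
barrier but not the term $\log N$. Berglund, Medvedev and Simpson \cite{BMS}
obtained Eyring--Kramers asymptotics for the transitions between winding
numbers when $N$ is fixed. We know of no proof of the estimate for growing
$N$ other than the original one.

In \cite{CS}, the lower bound combines a uniform local limit theorem with a
discretization of time. The upper bound rests on a Poincar\'e inequality,
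proved by twisting a block of rotors until one bond breaks. The twist is
applied only to blocks that are nearly aligned. Configurations with few such
blocks must then be excluded, which takes a large deviation bound and a second
hitting time estimate. Finally, a spectral bound of Asselah and Dai Pra
\cite{AdP} is adapted to the resulting nonsmooth domain.

Our proof rests on two observations. The first is that a block can be twisted
in either direction, and both directions break a bond. The first order change
in the energy of the other bonds is odd in the twist, so one of the two
directions is cheap \emph{for every configuration}, and nothing has to be
excluded. The second is that the lower bound involves only a ratio of two
convolution powers. Both can be compared with the same integral, which cancels
and never has to be evaluated.

We keep three ideas from \cite{CS}: the description of equilibrium as a
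conditioned random walk, the comparison with the stationary process, and the
twist itself, averaged over its position in the ring. No result of that paper
is assumed. The passage from static estimates to the dynamics is made in the
standard way, through Dynkin's formula.

\section{Model and notation}

Let $\spin=\rr/2\pi\zz$ and $N\ge3$, with indices taken modulo $N$. For
$x\in\spin^N$, let $\eta_i=\eta_i(x)$ be the representative of $x_i-x_{i-1}$
in $(-\pi,\pi]$. Given $J,\beta>0$, set
\[
H(x)=-J\sum_{i=1}^N\cos\eta_i,\qquad
\mu(\dd x)\propto e^{-\beta H(x)}\,\dd x,\qquad K=2\beta J .
\]
The dynamics is the diffusion
\begin{equation}\label{eq:sde}
\dd X(t)=-\nabla H(X(t))\,\dd t+\sqrt{2/\beta}\,\dd B(t),
\end{equation}
where $B$ is a standard $N$-dimensional Brownian motion. It is reversible for
$\mu$, and its generator is $L=\beta^{-1}\Delta-\nabla H\cdot\nabla$.

Outside the set $\Sigma=\{\eta_i=\pi\text{ for some }i\}$, the winding number
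$\windnum=\frac1{2\pi}\sum_i\eta_i$ is a locally constant integer. For an
integer $k$ with $|k|<N/2$, the phase
$\Omega=\{x\notin\Sigma:\windnum(x)=k\}$ is thus a nonempty open set whose
boundary lies in $\Sigma$. We write $\nu=\mu(\,\cdot\mid\Omega)$, and $\tau$
for the exit time from $\Omega$. The subscript in $\pp_\nu$ and $\ee_\nu$ is
the initial law; in \cite{CS}, $\pp_\nu$ and $\tau$ are called $\pp_{\mu|k}$
and $\tau_{k\pm1}$. The positive constants $c,C$ may change from line to line.
They depend only on $k$ and on a parameter $\varepsilon\in(0,1)$.

We first bound $\tau$ from below.

\begin{thm}\label{thm:lower}
Fix $k\in\zz$ and $\varepsilon\in(0,1)$. For all $N\ge C$ and all
$\beta,J,t>0$,
\[
\pp_\nu(\tau\le\beta t)\le C N e^{-(1-\varepsilon)K}\bigl(t+\sqrt t\,\bigr).
\]
\end{thm}

The bound from above is explicit, and is the same for all phases.

\begin{thm}\label{thm:upper}
For all $\beta,J>0$ and all integers $|k|<N/2$ and $1\le r<N$,
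\[
\ee_\nu(\tau)\le\frac{8\pi^2r^2\beta}{N}\,e^{(1+\pi^2/r)K}.
\]
\end{thm}

The parametrization in \cite{CS} is $\beta=1/(2\sigma^2)$, so that
$K=J/\sigma^2$.\footnote{Numbering and comments refer to the arXiv version of
\cite{CS}. The equation printed there has noise coefficient $\sigma$, but the
reversibility for $e^{-H/2\sigma^2}$, which is stated and used throughout,
requires the coefficient $2\sigma$ given by \eqref{eq:sde}. One may instead
keep the printed equation and correct the measure. This is the case
$\beta=2/\sigma^2$, and all our statements then hold with $K=4J/\sigma^2$.}
Their main result \cite[Theorems 2.2 and 2.3]{CS} takes the following form.

\begin{corollary}\label{cor:main}
Fix $k\in\zz$ and $\varepsilon\in(0,1)$. Let $K=J/\sigma^2\to\infty$ as
$N\to\infty$, and set $\theta=\sigma^2\max(1,Ne^{-K})$. If
$\theta\le e^{o(K)}$, then
\begin{equation}\label{eq:lower}
\pp_\nu\bigl(\tau\le e^{(1-\varepsilon)K-\log N}\bigr)\to0 .
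\end{equation}
If $\sigma^2\ge e^{-o(K)}$, then
\begin{equation}\label{eq:upper}
\pp_\nu\bigl(\tau\ge e^{(1+\varepsilon)K-\log N}\bigr)\to0 .
\end{equation}
In particular, both hold when $\sigma=N^{o(1)}$ and $K\ge(1-o(1))\log N$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:lower}, with $\varepsilon/4$ in place of $\varepsilon$ and
$t=2\sigma^2e^{(1-\varepsilon)K}/N$, bounds the first probability by
$C(\theta+\sqrt\theta)e^{-\varepsilon K/4}$. Markov's inequality and Theorem
\ref{thm:upper}, with $r=\lceil2\pi^2/\varepsilon\rceil$, bound the second by
$C\sigma^{-2}e^{-\varepsilon K/2}$.
\end{proof}

The assumption $K=o(N)$ of \cite{CS} is not needed. On the other hand, the
hypotheses printed there allow some parameters that the corollary does not.
The next proposition settles all of these: it gives \eqref{eq:lower} and
\eqref{eq:upper} in every case in which they are true. It is not used in the
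proofs above, and we deduce it from the same estimates in Appendix
\ref{sec:range}.

\begin{proposition}\label{prop:range}
Fix $k\in\zz$ and let $K\to\infty$ as $N\to\infty$. Then
\[
\frac1K\bigl(\log\tau-K+\log N+\log\theta\bigr)\to0
\quad\text{in $\pp_\nu$-probability.}
\]
Hence \eqref{eq:lower} holds for all small $\varepsilon$ if and only if
$\theta\le e^{o(K)}$, and \eqref{eq:upper} holds for all small $\varepsilon$
if and only if $\theta\ge e^{-o(K)}$.
\end{proposition}

\begin{remark}
The printed hypotheses do need correction. The choice $\sigma=1$,
$J=\frac12\log N$ is allowed in \cite[Theorem 2.2]{CS}, but gives
$\tau=N^{-1+o(1)}$, so \eqref{eq:lower} fails. (The proof of
\cite[Lemma 4.1]{CS} replaces a number of time steps $\lceil T/\Delta\rceil$
by $T/\Delta$, which is not legitimate when $T\ll\Delta$.) The choice
$\sigma^2=1/N$, $J=2N^{-1}\log N$ is allowed in \cite[Theorem 2.3]{CS}, but
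gives $\tau=N^{2+o(1)}$, so \eqref{eq:upper} fails. (A factor $\sigma^2$ is
missing from the Dirichlet form in \cite[Section 5.1]{CS}.) Neither point
affects the transition at $K=\log N$ found in that paper when
$\sigma=N^{o(1)}$.
\end{remark}

\section{A property of equilibrium}

The only fact that we need about $\nu$ is that fixing the winding number does
not greatly favor any value of a single bond. The weight of one bond is
\[
g(s)=e^{-K(1-\cos s)/2}\,\One_{\{|s|<\pi\}},\qquad s\in\rr .
\]
This function is even and $0\le g\le1$. We denote its convolution powers on
$\rr$ by $g^{\star n}$.

\begin{lem}\label{lem:bond}
For $N\ge C$, the density of each $\eta_i$ under $\nu$ is at most
$Ce^{\varepsilon K}g$.
\end{lem}

\begin{proof}
The change of variables $x\mapsto(x_N,\eta_1,\dots,\eta_{N-1})$ preserves
Lebesgue measure, and on $\Omega$ we have $\eta_N=2\pi k-\sum_{i<N}\eta_i$.
So under $\nu$ the density of $(\eta_1,\dots,\eta_{N-1})$ is proportional to
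$g(\eta_1)\cdots g(\eta_{N-1})\,g(2\pi k-\sum_{i<N}\eta_i)$. By cyclic
symmetry, each $\eta_i$ has density
\begin{equation}\label{eq:density}
g(s)\,\frac{g^{\star(N-1)}(2\pi k-s)}{g^{\star N}(2\pi k)} .
\end{equation}
Let $R=(2|k|+1)\pi$, and let $r$ be the least integer $r\ge R^2/\varepsilon$
for which $N-r$ is odd. As $N$ varies, $r$ takes only two values. Write
$N-r=2m-1$. We compare both terms of the fraction with
\[
I=\int_{-\pi}^{\pi}g^{\star(2m-1)}(z)\,\dd z>0 .
\]

For the numerator, we use the familiar fact that an even convolution power of
an even function is largest at the origin. Indeed, by Cauchy--Schwarz,
\[
\sup g^{\star2m}\le\int(g^{\star m})^2=g^{\star2m}(0)
=\int g\,g^{\star(2m-1)}\le I .
\]
Convolving $r-2$ more times with $g$ gives
$\sup g^{\star(N-1)}\le(2\pi)^{r-2}I$.

For the denominator, let $h=2R/r<\pi$, so that
$g\ge e^{-Kh^2/4}\One_{[-h,h]}$. The $r$-th convolution power of
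$\One_{[-h,h]}$ is continuous, and is positive on $(-2R,2R)$. Therefore
$g^{\star r}\ge ce^{-KR^2/r}\ge ce^{-\varepsilon K}$ on $[-R,R]$, and
\[
g^{\star N}(2\pi k)\ge\int_{-\pi}^{\pi}g^{\star(2m-1)}(z)\,
g^{\star r}(2\pi k-z)\,\dd z\ge ce^{-\varepsilon K}I .
\]
The fraction in \eqref{eq:density} is thus at most $Ce^{\varepsilon K}$.
\end{proof}

\section{Lower bound}

We follow a smoothed count of the bonds that are about to break, using a
standard consequence of stationarity.

\begin{lem}\label{lem:dynkin}
Let $F\ge0$ be a smooth function on $\spin^N$ with $F\ge1$ on $\Sigma$. Then,
for all $T>0$,
\[
\pp_\nu(\tau\le T)\le\nu(F)+T\,\nu(|LF|).
\]
\end{lem}

\begin{proof}
The process leaves $\Omega$ through $\Sigma$, so Dynkin's formula gives
\[
\pp_\nu(\tau\le T)\le\ee_\nu F(X(T\wedge\tau))
\le\nu(F)+\int_0^T\ee_\nu\bigl[(|LF|\One_\Omega)(X(s))\bigr]\,\dd s .
\]
Since $\nu\le\mu/\mu(\Omega)$ and $\mu$ is invariant, the integrand is at most
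$\mu(|LF|\One_\Omega)/\mu(\Omega)=\nu(|LF|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $0<\delta\le1/(1+K)$, and let $A\subset\spin$ be the arc of points within
$\delta$ of $\pi$. On this arc $g\le e^{-K+K\delta^2/4}\le Ce^{-K}$. By Lemma
\ref{lem:bond}, applied with $\varepsilon/2$,
\[
\nu(\eta_i\in A)\le C\delta\,e^{-(1-\varepsilon/2)K}.
\]
Take a smooth $\phi:\spin\to[0,1]$ supported in $A$, with $\phi(\pi)=1$,
$|\phi'|\le C/\delta$ and $|\phi''|\le C/\delta^2$. We have
\begin{equation}\label{eq:bondgenerator}
\beta L\bigl(\phi(\eta_i)\bigr)=2\phi''(\eta_i)
+\frac K2\bigl(\sin\eta_{i+1}-2\sin\eta_i+\sin\eta_{i-1}\bigr)\phi'(\eta_i).
\end{equation}
As $K\le1/\delta$, this is at most $C\delta^{-2}\One_{\{\eta_i\in A\}}$ in
absolute value. Lemma \ref{lem:dynkin} with $F=\sum_i\phi(\eta_i)$ now gives
\[
\pp_\nu(\tau\le\beta t)\le
CNe^{-(1-\varepsilon/2)K}\Bigl(\delta+\frac t\delta\Bigr).
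\]
Choose $\delta=\min\bigl(\sqrt t,1/(1+K)\bigr)$. The last factor is then at
most $2\sqrt t+(1+K)t$, and $1+K\le Ce^{\varepsilon K/2}$.
\end{proof}

\section{Upper bound}

\subsection{Proof of Theorem \ref{thm:upper}}

The upper bound comes from a Poincar\'e inequality that holds on the whole
phase. Here we use it with $q=2$; the case $q=1$ serves in the appendix.

\begin{lem}\label{lem:poincare}
Let $q\ge1$, let $1\le r<N$ be an integer, and let $f$ be a Lipschitz function
on $\spin^N$ that vanishes outside $\Omega$. Then
\[
\nu(|f|^q)\le\frac{2(2\pi r)^q}{N}\,e^{(1+\pi^2/r)K}
\sum_{i=1}^N\nu(|\partial_if|^q).
\]
\end{lem}

We apply it to the mean exit time itself. This step is classical; see
\cite{HKMW} for general variational formulas of this kind. We use the
solvability of the Dirichlet problem \cite[Chapter 5]{Taylor}: if
$D\subsetneq\spin^N$ is open with smooth boundary, then there is
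$u\in C^\infty(\overline D)$ with $Lu=-1$ in $D$ and $u=0$ on $\partial D$.

Take $D=\{x\in\Omega:\prod_i(1+\cos\eta_i)>a\}$, where $a>0$ is a regular
value of the product. The product vanishes exactly on $\Sigma$, so
$\overline D\subset\Omega$ and $\partial D$ is smooth. Extend $u$ by zero to a
Lipschitz function on $\spin^N$. By Dynkin's formula $u(x)=\ee_x(\tau_D)$,
where $\tau_D$ is the exit time from $D$. Integration by parts gives
\[
\nu(|\nabla u|^2)=-\beta\int_D u\,Lu\,\dd\nu=\beta\,\nu(u).
\]
Hence, by Lemma \ref{lem:poincare},
\[
\nu(u)^2\le\nu(u^2)\le\frac{8\pi^2r^2\beta}{N}\,e^{(1+\pi^2/r)K}\,\nu(u).
\]
This is the required bound for $\nu(u)=\ee_\nu(\tau_D)$. By Sard's theorem we
may let $a\downarrow0$ along regular values. The sets $D$ then exhaust
$\Omega$, so $\tau_D\uparrow\tau$ by continuity of the paths, and monotone
convergence completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:poincare}}

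We use the twist of \cite[Proposition 5.6]{CS}, but allow both of its signs.
Let
\[
v=\Bigl(1,\frac{r-1}r,\dots,\frac1r,0,\dots,0\Bigr)\in\rr^N .
\]
Modulo $2\pi$, replacing $x$ by $x+tv$ adds $t$ to $\eta_1$, subtracts $t/r$
from each of $\eta_2,\dots,\eta_{r+1}$, and leaves the other bonds unchanged.
The energy of the first bond increases by at most $2J$. Applying Taylor's
formula to the next $r$ bonds, we get
\[
H(x+tv)-H(x)\le
J\Bigl(2-\frac tr\sum_{i=2}^{r+1}\sin\eta_i(x)+\frac{t^2}{2r}\Bigr).
\]
Let $T_x=[0,2\pi]$ if the sum of sines is nonnegative, and $T_x=[-2\pi,0]$
otherwise. For $t\in T_x$ the linear term is nonpositive, so for every $x$
\begin{equation}\label{eq:cheap}
e^{-\beta H(x)}\le M e^{-\beta H(x+tv)}\quad\text{for all }t\in T_x,
\qquad M=e^{(1+\pi^2/r)K}.
\end{equation}

As $t$ runs through $T_x$ the first bond makes a full turn. Hence $x+tv$ meets
$\Sigma$, where $f$ vanishes, and
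$|f(x)|\le\int_{T_x}|\partial_vf(x+tv)|\,\dd t$. H\"older's inequality and
\eqref{eq:cheap} yield
\[
|f(x)|^qe^{-\beta H(x)}\le(2\pi)^{q-1}M\int_{-2\pi}^{2\pi}
|\partial_vf(x+tv)|^q\,e^{-\beta H(x+tv)}\,\dd t .
\]
Integrate over $x\in\spin^N$. Lebesgue measure is translation invariant, and
$\partial_vf=\sum_{i\le r}v_i\partial_if$ almost everywhere, so
\[
\mu(|f|^q)\le2(2\pi)^qM\,\mu(|\partial_vf|^q)
\le2(2\pi)^qMr^{q-1}\sum_{i=1}^r\mu(|\partial_if|^q).
\]
The same holds for each of the $N$ cyclic shifts of the block
$\{1,\dots,r\}$. Every site lies in $r$ of these blocks, so averaging over
them proves the lemma with $\mu$ in place of $\nu$. Since $f$ and $\nabla f$
vanish almost everywhere outside $\Omega$, it remains to divide by
$\mu(\Omega)$. \qed

\section{Concluding remarks and further questions}

Since no block has to be aligned, the length $r$ may depend on the
temperature. For $1\le K\le N-1$, the choice $r=\lceil K\rceil$ in Theorem
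\ref{thm:upper} gives
\[
\ee_\nu(\tau)\le C\beta K^2e^{K-\log N}
\]
in every phase, with an absolute constant $C$. This is an upper bound with a
polynomial prefactor, as predicted in \cite[Conjecture 6.1]{CS}. We do not
expect the power of $K$ to be optimal.

That conjecture also predicts that the winding number, suitably sped up,
converges to a simple random walk. Our arguments say nothing about loss of
memory inside a phase, so they do not address this. The equilibrium central
limit theorem for $\windnum$ \cite[Theorem 2.1]{CS} is a separate statement,
which we have neither used nor reproved. In fact, no estimate of
$\mu(\windnum=k)$ enters the proofs above.

\appendix

\section{Proof of Proposition \ref{prop:range}}\label{sec:range}

Let $\ell=K-\log N$ and $\ell_*=\min(\ell,2\ell)$. Since
$\log\beta+\ell_*=K-\log N-\log\theta+O(1)$, we must show that
$(\log(\tau/\beta)-\ell_*)/K\to0$ in probability. Fix
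$\varepsilon\in(0,1)$. Theorem \ref{thm:lower} gives
\[
\pp_\nu\bigl(\tau\le\beta e^{\ell_*-4\varepsilon K}\bigr)
\le Ce^{-\ell+\varepsilon K}
\bigl(e^{\ell-4\varepsilon K}+e^{\ell-2\varepsilon K}\bigr)\to0 .
\]
It remains to prove that $\pp_\nu(\tau>\beta t)\to0$ for
$t=e^{\ell_*+6\varepsilon K}$. Take $r=\lceil\pi^2/\varepsilon\rceil$.

If $\ell\ge-4\varepsilon K$, then $t\ge e^{\ell+2\varepsilon K}$. Theorem
\ref{thm:upper} and Markov's inequality bound the probability by
$Ce^{-\varepsilon K}$.

If $\ell<-4\varepsilon K$, we show that some bond is almost broken from the
start. Let $d(x)=\min_i(\pi-|\eta_i|)$. This function is Lipschitz and
vanishes on $\Sigma$. Almost everywhere the minimum is attained at a single
bond, so that $\sum_i|\partial_id|\le2$. Lemma \ref{lem:poincare} with $q=1$
and $f=d\,\One_\Omega$ gives
\[
\nu(d)\le Ce^{\ell+\varepsilon K}.
\]
Now start from $x\in\Omega$, and let $i$ attain the minimum. By symmetry we
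may assume that $\eta_i(x)=\pi-d(x)$. By \eqref{eq:sde}, as long as
$\beta s<\tau$,
\[
\pi>\eta_i(X(\beta s))\ge\pi-d(x)-2Ks+2b(s),
\]
where $b(s)=(B_i(\beta s)-B_{i-1}(\beta s))/\sqrt{2\beta}$ is a standard
Brownian motion. Thus $\tau>\beta t$ forces
$\max_{s\le t}b(s)\le d(x)/2+Kt$. By the reflection principle,
$\pp(\max_{s\le t}b(s)\le y)\le y/\sqrt t$ for $y\ge0$. In the present case
$\sqrt t=e^{\ell+3\varepsilon K}<e^{-\varepsilon K}$, so
\[
\pp_\nu(\tau>\beta t)\le\frac{\nu(d)}{2\sqrt t}+K\sqrt t
\le Ce^{-2\varepsilon K}+Ke^{-\varepsilon K}.
\]
In both cases the bound tends to $0$, and $\varepsilon$ was arbitrary. \qed

\end{document}
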